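\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Cr}{cr}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{Packing random simplices in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the order of growth of the largest pairwise disjoint subfamily of $n$ independent random $k$-simplices in a $d$-dimensional convex body, for all $k$ and $d$. The order is $n^{1/(k+1)}$ exactly when $k\geq d-1$, and in this case we prove a law of large numbers whose constant does not depend on the body. In higher codimension the order is an explicit larger power of $n$. We also find, up to an exponential factor, the probability that all $n$ simplices are disjoint. Both results rest on a crossing inequality for simplices with the optimal exponent.
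\end{abstract}

\section{Introduction}

The packing problem for random simplices is the following. Let $K\subset\R^d$ be a convex body, and let $S_1,S_2,\dots$ be independent random sets, each the convex hull of $k+1$ independent uniform points of $K$. Define
\begin{equation}\label{eq:M}
M_n=\max\big\{\#I \,:\, I\subset\{1,\dots,n\},\ S_i\cap S_j=\emptyset \text{ for all distinct } i,j\in I\big\}.
\end{equation}
The problem is to find how fast $M_n$ grows. A companion quantity is
\begin{equation}\label{eq:p}
p_n=\P(S_1,\dots,S_n\text{ are pairwise disjoint}).
\end{equation}
We call the $S_i$ simplices, although we allow $k>d$, in which case they are random polytopes.

The first result of this kind concerns intervals. For $d=k=1$, Justicz, Scheinerman and Winkler~\cite{JSW} showed that $M_n$ is asymptotic to $2\sqrt{n/\pi}$. Coffman, Lueker, Spencer and Winkler~\cite{CLSW} generalized intervals to axis-parallel boxes, and proved that the order is again $\sqrt n$ in the plane. Problem \eqref{eq:M} is the affinely invariant generalization.

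When $d=2$, the order of $M_n$ follows from a theorem of Ajtai, Chv\'atal, Newborn and Szemer\'edi~\cite{ACNS}: $N$ points in the plane carry at most $C^N$ crossing-free graphs. There are roughly $n^{kn}$ ways to split $(k+1)n$ points into groups of size $k+1$, and at most exponentially many of them have disjoint hulls. Thus $p_n\leq (Cn^{-k})^n$, and $M_n=O(n^{1/(k+1)})$ by a union bound. This argument is not available in higher dimensions. For instance, group $4n$ points on the moment curve in $\R^3$ into $2n$ consecutive pairs. Every perfect matching of these pairs produces $n$ disjoint tetrahedra, and there are superexponentially many such matchings.

Behind the planar count is the crossing lemma~\cite{ACNS,Leighton}, by which a geometric graph of edge density $w$ has a density of crossings of order at least $w^3$. Crossing lemmas for simplices have been studied by Dey and Edelsbrunner~\cite{DE} and Dey and Pach~\cite{DP}; see also~\cite{HNS}. These apply to arbitrary point sets, and their exponents are too large to determine $M_n$. For triangles in $\R^3$, the bound of~\cite{DE} is $w^4$. We will see that when the vertices are uniformly distributed, the right answer is $w^{5/2}$.

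In this paper we find the optimal crossing exponent for uniformly distributed vertices, for every $d$ and $k$, and deduce the order of $M_n$ and of $p_n^{1/n}$. To our knowledge, these orders were not known in any nontrivial case with $d\geq3$.

\subsection{Main result}

If $d>2k$ then the $S_i$ are almost surely pairwise disjoint. We therefore assume throughout that $2\leq d\leq 2k$. We write $|\cdot|$ for Lebesgue measure, and $c,C$ for positive constants that depend only on $d$ and $k$ and may change from line to line. The problem is affinely invariant, so by John's theorem we may assume that $|K|=1$, and that $K$ contains a ball of radius $c$ and has diameter at most $C$. Set
\begin{equation}\label{eq:Lambda}
\Lambda=\min\left\{\frac{(k-i)(d-i)}{d-2i}\,:\, i\in\mathbb{Z},\ 0\leq i<\frac d2\right\}.
\end{equation}
Since $(k-i)(d-i)-k(d-2i)=i(k-d+i)$, we have
\begin{equation}\label{eq:dichotomy}
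\Lambda=k\ \text{ if } k\geq d-1,\qquad \Lambda<k\ \text{ if } k\leq d-2.
\end{equation}

\begin{theorem}\label{thm:main}
With probability one, for all sufficiently large $n$,
\begin{equation}\label{eq:order}
c\,n^{1/(\Lambda+1)}\leq M_n\leq C\,n^{1/(\Lambda+1)}.
\end{equation}
If $k\geq d-1$, there is a constant $\kappa=\kappa(d,k)\in(0,\infty)$, independent of $K$, such that
\begin{equation}\label{eq:lln}
n^{-1/(k+1)}M_n\longrightarrow\kappa\quad\text{with probability one.}
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:prob}
For every $n\geq1$ we have $(c\,n^{-\Lambda})^n\leq p_n\leq (C\,n^{-\Lambda})^n$.
\end{theorem}

Some values of the exponent $1/(\Lambda+1)$ are given below. On the line $d=2k$ it equals $2/(k+3)$.
\[
\begin{array}{c|ccccc}
 & k=1&k=2&k=3&k=4&k=5\\ \hline
d=2&1/2&1/3&1/4&1/5&1/6\\
d=3& &1/3&1/4&1/5&1/6\\
d=4& &2/5&1/4&1/5&1/6\\
d=5& & &3/11&1/5&1/6\\
d=6& & &1/3&4/19&1/6
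\end{array}
\]
By Theorem~\ref{thm:prob}, the expected number of partitions of $(k+1)n$ random points of $K$ into $n$ disjoint simplices is $n^{(k-\Lambda)n}e^{O(n)}$. So the exponential bound from the plane survives on average precisely when $k\geq d-1$.

To state the crossing inequality, let $X=K^{k+1}$. For $x=(x_0,\dots,x_k)\in X$, set
\[
S(x)=\conv\{x_0,\dots,x_k\}\quad\text{and}\quad N(x)=\{x'\in X: S(x)\cap S(x')\neq\emptyset\}.
\]
For a Borel function $\varphi:X\to[0,1]$ we define
\[
\Cr(\varphi)=\int_X\int_{N(x)}\varphi(x)\varphi(x')\,dx'\,dx,
\]
and for a Borel set $F\subset X$ we write $\Cr(F)=\Cr(1_F)$.

\begin{theorem}\label{thm:cross}
There is $c_0=c_0(d,k)>0$ such that every Borel function $\varphi:X\to[0,1]$ satisfies
\begin{equation}\label{eq:cross}
\Cr(\varphi)\geq c_0\left(\int_X\varphi\right)^{2+1/\Lambda}.
\end{equation}
The exponent $2+1/\Lambda$ cannot be lowered.
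\end{theorem}

Here is the plan of the paper. Section~\ref{sec:formal} explains informally where \eqref{eq:Lambda} comes from. In Section~\ref{sec:entropy} we bound the entropy of a random matrix in terms of the volume that it spans together with an independent copy. Section~\ref{sec:cross} deduces Theorem~\ref{thm:cross} and a version for finite point sets. Theorems~\ref{thm:main} and~\ref{thm:prob} are proved in Section~\ref{sec:proof}, and Section~\ref{sec:discussion} lists what remains open.

\subsection{Formal derivation of the exponent}\label{sec:formal}

The discussion in this subsection is heuristic and is not used in the proofs. Fix $i<d/2$, and consider simplices that lie within distance $\eps$ of one of their $i$-dimensional faces. For $i=0$ these are the small simplices, for $i=1$ they are needles, and for $i=2$ they are plates. A random simplex has this form with probability about $\eps^{(k-i)(d-i)}$, and two such simplices meet with probability about $\eps^{d-2i}$. We can therefore expect to pack about
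\[
\min\big\{n\,\eps^{(k-i)(d-i)},\ \eps^{-(d-2i)}\big\}
\]
of them. Optimizing over $\eps$ and $i$ gives $n^{1/(\Lambda+1)}$.

The difficulty is to show that nothing does better. There are many other families, such as affine images of those above, or simplices whose directions satisfy algebraic relations. Moreover, several families can be equally good. For triangles in $\R^3$, small triangles and needles both give $n^{1/3}$, and so do all the intermediate scales. An argument that treats each dyadic shape separately would lose powers of $\log n$. We use entropy to handle all shapes at once.

\section{Entropy inequalities}\label{sec:entropy}

We equip Grassmannians and flag manifolds with their rotation invariant probability measures. If a random subspace or flag $V$ has density $f$, we set
\[
H(V)=\E\log f(V)\geq0.
\]
If a random matrix $A$ has Lebesgue density $f$, its differential entropy is $h(A)=-\E\log f(A)$. We call a random subspace, flag or matrix \emph{regular} if it has a bounded density with compact support. For regular objects, all the expectations below are finite.

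For subspaces $U,W$ of complementary dimensions, let $[U,W]\in[0,1]$ denote the absolute value of the determinant of an orthonormal basis of $U$ followed by one of $W$.

\subsection{Subspaces}

Let $1\leq a\leq d/2$, and let $G$ be the Grassmannian of $a$-dimensional subspaces of $\R^d$. For $\re\alpha>-1$, the cosine transform is
\[
(\mathcal C_\alpha\psi)(U)=\int_G[U,Z^\perp]^\alpha\,\psi(Z)\,dZ.
\]
Its spectrum is known; see \'Olafsson and Pasquale~\cite{OP}, and also~\cite{Zhang}. In our notation the result is as follows. The space $L^2(G)$ is the orthogonal sum of finite dimensional subspaces $\mathcal H_m$, which are indexed by integers $m_1\geq\dots\geq m_a\geq0$ and do not depend on $\alpha$. On $\mathcal H_m$ the operator $\mathcal C_\alpha$ is multiplication by $\gamma(\alpha)\eta_m(\alpha)$, where
\begin{equation}\label{eq:spectrum}
\gamma(\alpha)=\prod_{i=1}^a\frac{\Gamma(\frac{\alpha+i}2)\,\Gamma(\frac{d-a+i}2)}{\Gamma(\frac i2)\,\Gamma(\frac{\alpha+d-a+i}2)},
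\qquad
\eta_m(\alpha)=\prod_{i=1}^a\prod_{l=0}^{m_i-1}\frac{\alpha+i-1-2l}{\alpha+d-i+1+2l}.
\end{equation}
For $a=1$ this is the classical Funk--Hecke computation, and this is the only case needed when $k\geq d-1$.

The next proposition is a relative of the logarithmic Hardy--Littlewood--Sobolev inequality~\cite{CL} and of the moment-entropy inequalities of~\cite{LYZ}. Working with complex powers of a determinant is an idea of Stein~\cite{Stein67}.

\begin{proposition}\label{prop:grass}
Let $U$ and $W$ be independent regular random subspaces of $\R^d$, of dimensions $a$ and $d-a$, where $1\leq a\leq d-1$. Then
\[
d\,\E\log\frac1{[U,W]}\leq H(U)+H(W)+C.
\]
\end{proposition}

\begin{proof}
By symmetry we may assume $a\leq d/2$. Each factor of $\eta_m(\alpha)$ has the form $(z-\beta)/(z+\beta)$ with $z=\alpha+d/2$ and $\beta=d/2-i+1+2l>0$. Hence $\eta_m$ is analytic and bounded by $1$ on $\re\alpha\geq-d/2$. Let $T_\alpha$ be the operator that multiplies $\mathcal H_m$ by $\eta_m(\alpha)$. This is an analytic family of contractions of $L^2(G)$ on the strip $-d/2\leq\re\alpha\leq0$, and it is weakly continuous up to the boundary.

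When $\re\alpha=0$, the operator $T_\alpha=\mathcal C_\alpha/\gamma(\alpha)$ has a kernel of modulus $1/|\gamma(\alpha)|$. By Stirling's formula,
\[
\|T_\alpha\|_{L^1\to L^\infty}\leq C(1+|\alpha|)^{C}.
\]
Stein's interpolation theorem~\cite{Stein56} now shows that $T_{-1/2}$, and hence $\mathcal C_{-1/2}$, is bounded from $L^p$ to $L^{p'}$, where $1/p=1-1/(2d)$.

Let $f$ and $g$ be the densities of $U$ and $W^\perp$. Since $f^{1/p}$ and $g^{1/p}$ have unit norm in $L^p$,
\[
\E\left[\big(f(U)g(W^\perp)\big)^{-1/(2d)}[U,W]^{-1/2}\right]=\big\langle f^{1/p},\mathcal C_{-1/2}\,g^{1/p}\big\rangle\leq C.
\]
We take logarithms, apply Jensen's inequality, and multiply by $2d$.
\end{proof}

\subsection{Flags}

We extend Proposition~\ref{prop:grass} to flags by the chain rule. The argument is an entropic counterpart of the factorization of intertwining operators~\cite{KS}.

\begin{proposition}\label{prop:flag}
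Let $0=n_0<n_1<\dots<n_m<n_{m+1}=d$. Let $V=(V_1\subset\dots\subset V_m)$ and $W=(W_1\supset\dots\supset W_m)$ be independent regular random flags in $\R^d$, with $\dim V_i=n_i$ and $\dim W_i=d-n_i$. Then
\begin{equation}\label{eq:flag}
\sum_{i=1}^m(n_{i+1}-n_{i-1})\,\E\log\frac1{[V_i,W_i]}\leq H(V)+H(W)+C.
\end{equation}
\end{proposition}

\begin{proof}
We use induction on $m$, for all $d$ simultaneously. The case $m=1$ is Proposition~\ref{prop:grass}. Let $m\geq2$, and write $\Delta_i=[V_i,W_i]$ and $e_i=n_{i+1}-n_{i-1}$.

Condition on $V_1$ and $W_1$. The remaining parts of the two flags are still independent and, almost surely, regular. Let $\pi:W_1\to V_1^\perp$ be the orthogonal projection. For a subspace $Z\subset W_1$, let $J(Z)$ be the factor by which $\pi$ multiplies volume on $Z$. Then $J(W_1)=\Delta_1>0$ almost surely, and $\Delta_1\leq J(Z)\leq1$ because $\pi$ is a contraction. Computing the determinant $\Delta_i$ modulo $V_1$ gives
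\begin{equation}\label{eq:reduce}
[V_i\cap V_1^\perp,\pi W_i]=\Delta_i/J(W_i)\qquad\text{for } i\geq2,
\end{equation}
where the bracket is taken in $V_1^\perp$.

We need the Jacobian of the map that $\pi$ induces on flags. Consider first an isomorphism $\tau$ of $n$-dimensional Euclidean spaces, acting on $l$-dimensional subspaces. The tangent space at $Z$ is $\mathrm{Hom}(Z,Z^\perp)$, and the derivative is $Y\mapsto\bar\tau\,Y(\tau|_Z)^{-1}$, where $\bar\tau$ is the induced map on the quotient by $Z$. The Jacobian is therefore $|\det\tau|^l\,|\det(\tau|_Z)|^{-n}$. We apply this successively to $W_2\subset W_1$, $W_3\subset W_2$, and so on. The map $(W_2,\dots,W_m)\mapsto(\pi W_2,\dots,\pi W_m)$ then has Jacobian
\begin{equation}\label{eq:jac}
\mathcal J=\prod_{i=2}^m\frac{J(W_{i-1})^{d-n_i}}{J(W_i)^{d-n_{i-1}}}=\Delta_1^{d-n_2}\prod_{i=2}^mJ(W_i)^{-e_i}.
\end{equation}
The conditional density of the image flag is that of $(W_2,\dots,W_m)$ divided by $\mathcal J$.

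Now apply the induction hypothesis in $V_1^\perp$ to the flags $(V_i\cap V_1^\perp)_{i\geq2}$ and $(\pi W_i)_{i\geq2}$, and average over $V_1$ and $W_1$. By \eqref{eq:reduce} and the chain rule for $H$,
\[
\sum_{i=2}^me_i\,\E\log\frac{J(W_i)}{\Delta_i}\leq H(V)-H(V_1)+H(W)-H(W_1)-\E\log\mathcal J+C.
\]
When we insert \eqref{eq:jac}, the terms $\log J(W_i)$ cancel, and we obtain
\[
\sum_{i=2}^me_i\,\E\log\frac1{\Delta_i}-(d-n_2)\,\E\log\frac1{\Delta_1}\leq H(V)-H(V_1)+H(W)-H(W_1)+C.
\]
Adding Proposition~\ref{prop:grass} for the pair $(V_1,W_1)$ gives \eqref{eq:flag}, since $e_1=n_2$.
\end{proof}

\subsection{Matrices}

For $d\times k$ matrices $A$ and $A'$, set
\[
D(A,A')=\det\big(AA^T+A'A'^T\big)^{1/2}.
\]
By the Cauchy--Binet formula, $D^2$ is the sum of the squared $d\times d$ minors of $(A\ A')$. Our aim is a lower bound for the mean of $D$ over two independent copies of a random matrix. Bounds of this general type, for other determinantal functionals, are the nonconcentration inequalities of Gressman~\cite{Gressman}.

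We begin with the arithmetic of the exponents. Suppose that $k\leq d-1$, and set $a=d-k$, so that $1\leq a\leq d/2\leq k$. We will use Proposition~\ref{prop:flag} with the dimensions $a,a+1,\dots,k$. Denote the weight in \eqref{eq:flag} of the subspace of dimension $j$ by $\theta_j$. If $a=k$ then $\theta_k=d$. Otherwise $\theta_a=\theta_k=a+1$, and $\theta_j=2$ for $a<j<k$. In both cases
\begin{equation}\label{eq:theta}
\theta_j=\theta_{d-j}\quad\text{and}\quad\sum_{j=a}^k\theta_j=2k.
\end{equation}
For $a\leq j\leq k$, $0\leq i\leq k-1$ and $g=(g_0,\dots,g_{k-1})\in\R^k$, define
\[
\lambda_j=\frac{\Lambda\theta_j}{2k},\qquad b_i=(k-i)(d-i),\qquad s_i=b_i-2\sum_{j=a}^k\lambda_j(j-i)_+,\qquad L_j(g)=\sum_{i=0}^{k-1}(j-i)_+\,g_i.
\]

\begin{lemma}\label{lem:weights}
We have $s_i\geq0$ for all $i$. The linear forms $L_a,\dots,L_k$, together with the coordinates $g_i$ for which $s_i>0$, span the dual of $\R^k$.
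\end{lemma}

\begin{proof}
For $i<a$, \eqref{eq:theta} gives $\sum_j\theta_j(j-i)_+=k(d-2i)$. For $a\leq i\leq k-1$, the same sum equals $(k-i)(k-i+1)+(a-1)(k-i)=b_i$. Hence
\[
s_i=\begin{cases}b_i-\Lambda(d-2i),& i<a,\\ (1-\Lambda/k)\,b_i,& i\geq a,\end{cases}
\]
which is nonnegative by \eqref{eq:Lambda} and \eqref{eq:dichotomy}.

Suppose all the listed forms vanish at $g$. If $k=d-1$, then $a=1$, and the triangular system $L_1(g)=\dots=L_k(g)=0$ gives $g=0$. If $k\leq d-2$, then $\Lambda<k$, so $g_i=0$ unless $i$ attains the minimum in \eqref{eq:Lambda}. With $u=d-2i$, the quantity minimized there is
\[
\frac14\left(u+2k+\frac{(2k-d)d}{u}\right).
\]
Thus there are at most two minimizers, and only one if $d=2k$. If there is one, then $L_k(g)=0$ gives $g=0$. If there are two, then $a\leq k-1$. We then have both $\sum_i(k-i)g_i=L_k(g)=0$ and $\sum_ig_i=L_k(g)-L_{k-1}(g)=0$, and again $g=0$.
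\end{proof}

We now allow any $k\geq d/2$.

\begin{theorem}\label{thm:matrix}
Let $A$ be a regular random $d\times k$ matrix with operator norm at most $1$, and let $A'$ be an independent copy of $A$. Then
\[
h(A)\leq\Lambda\log\E D(A,A')+C.
\]
\end{theorem}

\begin{proof}
Set $\delta=\E D(A,A')>0$. We assume $k\leq d-1$ in the first three steps.

\medskip
1. Let $\sigma_1>\dots>\sigma_k>0$ be the singular values of $A$. Put $\sigma_0=1$ and $g_i=\log(\sigma_i/\sigma_{i+1})\geq0$ for $0\leq i\leq k-1$, so that $\sigma_1\cdots\sigma_j=e^{-L_j(g)}$. Let $V_j$ be the span of the first $j$ left singular vectors, and let $V=(V_a,\dots,V_k)$. Under Lebesgue measure on matrices, $V$ is uniform given the singular values, and these have density proportional to
\[
\prod_l\sigma_l^{d-k}\prod_{l<l'}(\sigma_l^2-\sigma_{l'}^2)\leq\prod_l\sigma_l^{d+k-2l};
\]
see~\cite[Chapter 3]{Muirhead}. We have $d\sigma=\sigma_1\cdots\sigma_k\,dg$ and $\sum_{l>i}(d+k+1-2l)=b_i$. It follows that for every Borel function $\psi\geq0$,
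\begin{equation}\label{eq:svd}
\int_{\|A\|\leq1}\psi(V,g)\,dA\leq C\int\!\!\int_{[0,\infty)^k}\psi(V,g)\,e^{-\sum_ib_ig_i}\,dg\,dV.
\end{equation}
In particular the random flag $V$ is regular, and each $g_i$ is integrable. Let $f$ be the density of $V$.

\medskip
2. Define $g'$ and $V'$ from $A'$ in the same way. For $a\leq j\leq k$, set
\[
\Delta_j=[V_j,V'_{d-j}]\quad\text{and}\quad y_j=L_j(g)+L_{d-j}(g')+\log(\delta/\Delta_j).
\]
The value of $D$ is unchanged if we replace the columns of $A$ by its left singular vectors multiplied by the singular values, and likewise for $A'$. Keeping only the minor formed by the first $j$ columns of one matrix and the first $d-j$ of the other, we get $D(A,A')\geq\delta e^{-y_j}$. Hence $\E e^{-y_j}\leq1$. Since $|y|\leq y+2e^{-y}$, this gives $\E|y_j|\leq\E y_j+2$. We multiply by $\lambda_j$ and sum, using \eqref{eq:theta} and Proposition~\ref{prop:flag}:
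\begin{align}
\sum_j\lambda_j\E|y_j|&\leq2\sum_j\lambda_j\E L_j(g)+\Lambda\log\delta+\frac{\Lambda}{2k}\sum_j\theta_j\,\E\log\frac1{\Delta_j}+C\notag\\
&\leq2\sum_j\lambda_j\E L_j(g)+\Lambda\log\delta+\frac\Lambda kH(V)+C.\label{eq:ysum}
\end{align}

\medskip
3. For fixed $A'$, consider the function of $A$ given by
\[
q=f(V)\exp\Big(2\sum_j\lambda_jL_j(g)-\sum_j\lambda_j|y_j|\Big).
\]
By \eqref{eq:svd} and the definition of $s_i$,
\[
\int_{\|A\|\leq1}q\,dA\leq C\int f(V)\int_{\R^k}\exp\Big(-\sum_is_i|g_i|-\sum_j\lambda_j|y_j|\Big)\,dg\,dV.
\]
In the inner integral, $y_j$ equals $L_j(g)$ plus a constant. By Lemma~\ref{lem:weights}, we can keep $k$ terms of the exponent that have positive coefficients and linearly independent linear parts, and discard the others. After an affine change of variables, the inner integral is at most $C$, whatever the constants are. Thus $\int q\,dA\leq C$ uniformly in $A'$.

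If $\rho$ is the density of $A$, Jensen's inequality gives $\E\log(q/\rho(A))\leq\log C$. Together with \eqref{eq:ysum}, this yields
\begin{align*}
h(A)\leq C-\E\log q&=C-H(V)-2\sum_j\lambda_j\E L_j(g)+\sum_j\lambda_j\E|y_j|\\
&\leq C+\Lambda\log\delta-\Big(1-\frac\Lambda k\Big)H(V).
\end{align*}
Since $\Lambda\leq k$ and $H(V)\geq0$, the theorem holds for $k\leq d-1$.

\medskip
4. Suppose that $k\geq d$, so that $\Lambda=k$. By Han's inequality~\cite[Section 17.6]{CT}, some $d-1$ columns of $A$ form a matrix $B$ with $h(B)/(d-1)\geq h(A)/k$. This matrix is regular and has norm at most $1$. If $B'$ consists of the same columns of $A'$, then $D(B,B')\leq D(A,A')$. The case already proved gives $h(B)\leq(d-1)\log\delta+C$, and so $h(A)\leq k\log\delta+C$.
\end{proof}

\section{Crossing inequality}\label{sec:cross}

To prove \eqref{eq:cross} we count intersecting pairs by a point that they have in common. The weight that corrects for overcounting turns out to be $D$.

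\begin{proof}[Proof of \eqref{eq:cross}]
We use the coordinates $(x_0,A)$ on $X$, where $A$ is the matrix with columns $x_1-x_0,\dots,x_k-x_0$. This change of variables preserves measure. We extend $\varphi$ by zero outside $X$. Let
\[
\Sigma=\{\xi\in[0,1]^k:\xi_1+\dots+\xi_k\leq1\},
\]
so that $S(x)=x_0+A\Sigma$, and let $\xi,\xi'$ be independent and uniform on $\Sigma$.

Fix $A,A'$ with $D=D(A,A')>0$. Some $d\times d$ minor of $(A\ A')$ is at least $cD$ in absolute value. Changing variables in the corresponding $d$ coordinates of $(\xi,\xi')$ and integrating out the others, we see that $A\xi-A'\xi'$ has a density $\omega\leq C/D$ that vanishes outside $A\Sigma-A'\Sigma$. The simplices $S(x)$ and $S(x')$ meet exactly when $x_0'-x_0\in A\Sigma-A'\Sigma$. Therefore
\begin{equation}\label{eq:indicator}
1_{N(x)}(x')\geq c\,D(A,A')\,\omega(x_0'-x_0).
\end{equation}
For $z\in\R^d$, set $\rho_z(A)=\E\,\varphi(z-A\xi,A)$. The substitution $z=x_0+A\xi$ gives
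\begin{align*}
\iint\varphi(x_0,A)\varphi(x_0',A')\,\omega(x_0'-x_0)\,dx_0\,dx_0'&=\E\int\varphi(x_0,A)\,\varphi(x_0+A\xi-A'\xi',A')\,dx_0\\
&=\int\rho_z(A)\rho_z(A')\,dz.
\end{align*}
Since $K$ is convex, $\rho_z=0$ for $z\notin K$. Integrating \eqref{eq:indicator}, we conclude that
\begin{equation}\label{eq:localize}
\Cr(\varphi)\geq c\int_K\iint\rho_z(A)\rho_z(A')D(A,A')\,dA\,dA'\,dz.
\end{equation}

Let $w(z)=\int\rho_z(A)\,dA$, and note that $\int_Kw=\int_X\varphi$. Suppose that $w(z)>0$, and let $A$ be a random matrix with density $\rho_z/w(z)$. Since $\rho_z\leq1$, this matrix is regular and $h(A)\geq\log w(z)$. Also $\|A\|\leq C$. Dividing $A$ by this constant changes $h(A)$ and $\log D$ by constants, so Theorem~\ref{thm:matrix} gives $\E D(A,A')\geq c\,w(z)^{1/\Lambda}$. By \eqref{eq:localize} and Jensen's inequality,
\[
\Cr(\varphi)\geq c\int_Kw(z)^{2+1/\Lambda}\,dz\geq c\left(\int_X\varphi\right)^{2+1/\Lambda}.\qedhere
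\]
\end{proof}

The next lemma makes the construction of Section~\ref{sec:formal} precise. Its sets satisfy $\Cr(F)\leq C|F|^{2+1/\Lambda}$ with $|F|$ arbitrarily small, so it completes the proof of Theorem~\ref{thm:cross}.

\begin{lemma}\label{lem:sharp}
For every integer $m\geq1$ there is a Borel set $F\subset X$ such that
\[
c\,m^{-\Lambda}\leq|F|\leq C\,m^{-\Lambda}\quad\text{and}\quad|F\cap N(x)|\leq\frac{|F|}{2m}\ \text{ for all } x\in F.
\]
\end{lemma}

\begin{proof}
Let $i$ attain the minimum in \eqref{eq:Lambda}, and let $b=(k-i)(d-i)$. Write $T(x)=\conv\{x_0,\dots,x_i\}$. Let $F_\eps$ be the set of $x\in X$ for which $x_{i+1},\dots,x_k$ all lie within distance $\eps$ of $T(x)$.

For $\eps\leq c$, the $\eps$-neighborhood of $T(x)$ has volume at most $C\eps^{d-i}$. If $x_0,\dots,x_i$ are close to the vertices of a fixed regular $i$-simplex well inside $K$, then this neighborhood lies in $K$ and has volume at least $c\,\eps^{d-i}$. Hence $c\,\eps^b\leq|F_\eps|\leq C\eps^b$.

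If $x,x'\in F_\eps$ and $x'\in N(x)$, then $T(x)$ and $T(x')$ are at distance at most $2\eps$. Given $x$ and the differences $x_l'-x_0'$ for $l\leq i$, this confines $x_0'$ to the $2\eps$-neighborhood of a convex set of dimension at most $2i$ and diameter at most $C$. Therefore
\[
|F_\eps\cap N(x)|\leq C\eps^{d-2i}\eps^b\leq C\eps^{d-2i}|F_\eps|.
\]
We take $\eps^{d-2i}$ equal to a small constant times $1/m$, and recall that $b=\Lambda(d-2i)$.
\end{proof}

Theorem~\ref{thm:cross} gives a crossing lemma for dense hypergraphs on grids, random samples, and other equidistributed sets.

\begin{corollary}
Let $P_N\subset K$ be $N$-point sets whose empirical measures converge weakly to the uniform measure on $K$. Let $w>0$, and let $E_N\subset P_N^{k+1}$ have at least $wN^{k+1}$ elements. Then at least $(c_0w^{2+1/\Lambda}-o(1))N^{2k+2}$ pairs $(x,x')\in E_N^2$ satisfy $S(x)\cap S(x')\neq\emptyset$.
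\end{corollary}

\begin{proof}
Every subsequential weak limit of $N^{-k-1}\sum_{x\in E_N}\delta_x$ has a density $\varphi\leq1$ with $\int\varphi\geq w$. Consider the pairs $(x,x')$ whose $2k+2$ points are in general position and whose hulls meet. They form an open set, because whether the hulls meet depends only on the orientations of the $(d+1)$-tuples of points. This set contains almost every intersecting pair. The claim follows from \eqref{eq:cross} and the portmanteau theorem.
\end{proof}

\section{Proof of main result}\label{sec:proof}

We first prove Theorem~\ref{thm:prob}. The upper bound uses the container method of Kleitman and Winston~\cite{KW}, in a form close to that of Sapozhenko~\cite{Sapozhenko}. We run it directly on the measure space $X$.

\begin{proof}[Proof of Theorem~\ref{thm:prob}]
The probability $p_n$ is the measure of the set of $(x^1,\dots,x^n)\in X^n$ whose simplices are pairwise disjoint. For the lower bound, take $F$ from Lemma~\ref{lem:sharp} with $m=n$, and choose $x^1,\dots,x^n\in F$ one at a time. At each step a set of measure at least $|F|/2$ is available, so $p_n\geq(|F|/2)^n\geq(c\,n^{-\Lambda})^n$.

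For the upper bound, choose the integer $J$ with $n\leq2^J<2n$, and set
\[
w_j=2^{-\Lambda j},\qquad u_j=c_0\,2^{-(\Lambda+1)(j+1)},\qquad B=2^{\Lambda+1}/c_0.
\]
Given a disjoint tuple, we assign a level in $\{0,\dots,J\}$ to each index. We also construct sets $F_0,\dots,F_J$, with $|F_j|\leq w_j$, such that $F_j$ contains every $x^i$ of level at least $j$.

Let $F_0=X$. At stage $j<J$, start with $G=F_j$ and examine in increasing order the indices that have no level yet. If $|G\cap N(x^i)|\geq u_j$, give $i$ level $j$ and replace $G$ by $G\setminus N(x^i)$. Otherwise do nothing. At most $w_j/u_j=B2^j$ indices receive level $j$. At the end of the stage we have
\begin{equation}\label{eq:container}
G=F_j\setminus\bigcup_{i\text{ of level }j}N(x^i),\quad\text{and we set}\quad F_{j+1}=\{x\in G:|G\cap N(x)|<u_j\}.
\end{equation}
Each $x^i$ that still has no level lies in $G$, by disjointness. It lies in $F_{j+1}$ because $G$ only shrinks during the stage. Moreover $\Cr(F_{j+1})\leq u_j|F_{j+1}|$, so Theorem~\ref{thm:cross} gives
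\begin{equation}\label{eq:small}
|F_{j+1}|\leq(u_j/c_0)^{\Lambda/(\Lambda+1)}=w_{j+1}.
\end{equation}
After stage $J-1$, all remaining indices receive level $J$.

Now fix an assignment of levels, with $n_j$ indices of level $j$. Formula \eqref{eq:container} defines sets $F_j$ for every tuple in $X^n$, in a jointly measurable way, and \eqref{eq:small} always holds. The set $F_j$ depends only on the entries of level less than $j$. Integrating from the highest level down, we see that the tuples that produce this assignment have measure at most $\prod_{j\leq J}w_j^{n_j}$. There are at most $\prod_{j<J}n^{n_j}/n_j!$ assignments with given $n_0,\dots,n_J$. Hence
\[
p_n\leq w_J^n\prod_{j<J}\ \sum_{0\leq l\leq B2^j}\frac{(nw_j/w_J)^l}{l!}.
\]
Since $nw_j/w_J\leq2^j\,2^{(\Lambda+1)(J-j)}$, the $j$th sum is at most $2^{(\Lambda+1)(J-j)B2^j}e^{2^j}$. Finally, $\sum_{j<J}(J-j)2^j\leq2^{J+1}\leq4n$ and $w_J\leq n^{-\Lambda}$. This proves $p_n\leq(Cn^{-\Lambda})^n$.
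\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
1. By Theorem~\ref{thm:prob},
\[
\P(M_n\geq m)\leq\binom nm p_m\leq\big(Cn\,m^{-\Lambda-1}\big)^m\leq2^{-m}
\]
whenever $m$ is at least a large constant times $n^{1/(\Lambda+1)}$. In particular
\begin{equation}\label{eq:mean}
\E M_n\leq Cn^{1/(\Lambda+1)}.
\end{equation}
In the other direction, let $m$ be the integer part of a small constant times $n^{1/(\Lambda+1)}$. Take $F$ from Lemma~\ref{lem:sharp}, and choose the constant so that $n|F|/2\geq2m$. Examine $S_1,\dots,S_n$ in order. Keep a simplex if its tuple of vertices lies in $F$ and it misses all those kept so far. Until $m$ have been kept, each is kept with conditional probability at least $|F|/2$. Chernoff's bound gives $\P(M_n<m)\leq e^{-m/4}$. The Borel--Cantelli lemma now yields \eqref{eq:order}.

\medskip
2. Assume from now on that $k\geq d-1$, so that $\Lambda=k$. We show that $n^{-1/(k+1)}\E M_n$ converges, by Hammersley's method of Poissonization and superadditivity~\cite{Hammersley}. Take a Poisson process of unit intensity on $(\R^d)^{k+1}$. For a convex body $L$, let $\mu(L)$ be the expected size of the largest disjoint family among the simplices $S(x)$, where $x$ ranges over the points of the process in $L^{k+1}$. The number of such points is Poisson with mean $|L|^{k+1}$. By \eqref{eq:mean} and Jensen's inequality, $0<\mu(L)\leq C|L|$.

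The function $\mu$ is translation invariant. If $L_1,\dots,L_r\subset L$ are convex bodies with disjoint interiors, then
\begin{equation}\label{eq:super}
\mu(L)\geq\mu(L_1)+\dots+\mu(L_r),
\end{equation}
because almost surely every simplex with vertices in $L_l$ lies in the interior of $L_l$. For the unit cube $Q$ this gives $\mu(tQ)\geq\lfloor t/s\rfloor^d\mu(sQ)$, and hence
\[
\lim_{t\to\infty}t^{-d}\mu(tQ)=\sup_{s>0}s^{-d}\mu(sQ)=:\kappa\in(0,\infty).
\]

Let $\eps>0$. The body $K$ contains finitely many axis-parallel cubes with disjoint interiors and total volume at least $1-\eps$. By \eqref{eq:super}, $\liminf t^{-d}\mu(tK)\geq(1-\eps)\kappa$. Next, let $Q'\supset K$ be an axis-parallel cube, and fill all but volume $\eps$ of $Q'\setminus K$ with such cubes. Applying \eqref{eq:super} to $tQ'$, we find
\[
\kappa|Q'|\geq\limsup_{t\to\infty}t^{-d}\mu(tK)+\kappa\big(|Q'|-1-\eps\big).
\]
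It follows that $t^{-d}\mu(tK)\to\kappa$. Equivalently, if $Z_\nu$ is an independent Poisson variable with mean $\nu$, then $\nu^{-1/(k+1)}\E M_{Z_\nu}\to\kappa$.

Since $0\leq M_{n+1}-M_n\leq1$, we have
\[
\E M_{Z_{(1-\eps)n}}-\E\big(Z_{(1-\eps)n}-n\big)_+\leq\E M_n\leq\frac{\E M_{Z_{(1+\eps)n}}}{\P(Z_{(1+\eps)n}\geq n)}.
\]
Letting $n\to\infty$ and then $\eps\to0$, we obtain $n^{-1/(k+1)}\E M_n\to\kappa$.

\medskip
3. The variable $M_n$ is the size of the largest subsequence of $n$ independent variables that has a given hereditary property. For such variables, Boucheron, Lugosi and Massart~\cite{BLM} proved that
\[
\P\big(|M_n-\E M_n|\geq t\big)\leq2\exp\left(-\frac{t^2}{2\E M_n+2t/3}\right).
\]
With $t=\eps n^{1/(k+1)}$ the right hand side is summable in $n$, and \eqref{eq:lln} follows.
\end{proof}

\section{Discussion and future work}\label{sec:discussion}

We have determined the order of the packing number of independent random simplices in all dimensions, and proved a law of large numbers in codimension at most one. We close with some questions that the proofs leave open.

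\begin{itemize}
\item \textbf{The limit in higher codimension:} For $d/2\leq k\leq d-2$ we have not proved that $n^{-1/(\Lambda+1)}M_n$ converges. The simplices in Lemma~\ref{lem:sharp} then have diameter of order one, so cutting $K$ into small cubes is wasteful and \eqref{eq:super} does not give a limit. We expect that a limit exists and depends on $K$.

\item \textbf{The constants:} We do not know the value of $\kappa(d,k)$ for any $d\geq2$. We have made no attempt to optimize $c_0$.

\item \textbf{Other densities:} Suppose the vertices have a bounded, compactly supported density that is bounded below on some ball. This changes $p_n$ by at most an exponential factor, and the proof of \eqref{eq:order} goes through, with constants depending on the density. The limit \eqref{eq:lln} is less clear, since a long thin simplex feels the density at distant points.

\item \textbf{Shared vertices:} Edelsbrunner, Preparata and West~\cite{EPW} and Brass~\cite{Brass} asked how small the largest triangulation of $n$ points in general position can be. For a random point set this is a packing problem in which the simplices share their vertices. Independence is essential in Section~\ref{sec:proof}, and our results do not answer that question.
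\end{itemize}

\begin{thebibliography}{99}
\small

\bibitem{ACNS} M.~Ajtai, V.~Chv\'atal, M.~M. Newborn, and E.~Szemer\'edi. Crossing-free subgraphs. \emph{Ann. Discrete Math.}, 12:9--12, 1982.

\bibitem{BLM} S.~Boucheron, G.~Lugosi, and P.~Massart. A sharp concentration inequality with applications. \emph{Random Structures Algorithms}, 16:277--292, 2000.

\bibitem{Brass} P.~Brass. On the size of higher-dimensional triangulations. In \emph{Combinatorial and Computational Geometry}, MSRI Publications 52. Cambridge University Press, 2005.

\bibitem{CL} E.~Carlen and M.~Loss. Competing symmetries, the logarithmic HLS inequality and Onofri's inequality on $S^n$. \emph{Geom. Funct. Anal.}, 2:90--104, 1992.

\bibitem{CLSW} E.~G. Coffman, Jr., G.~S. Lueker, J.~Spencer, and P.~M. Winkler. Packing random rectangles. \emph{Probab. Theory Related Fields}, 120:585--599, 2001.

\bibitem{CT} T.~M. Cover and J.~A. Thomas. \emph{Elements of Information Theory}. Wiley, second edition, 2006.

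\bibitem{DE} T.~K. Dey and H.~Edelsbrunner. Counting triangle crossings and halving planes. \emph{Discrete Comput. Geom.}, 12:281--289, 1994.

\bibitem{DP} T.~K. Dey and J.~Pach. Extremal problems for geometric hypergraphs. \emph{Discrete Comput. Geom.}, 19:473--484, 1998.

\bibitem{EPW} H.~Edelsbrunner, F.~P. Preparata, and D.~B. West. Tetrahedrizing point sets in three dimensions. \emph{J. Symbolic Comput.}, 10:335--347, 1990.

\bibitem{Gressman} P.~T. Gressman. Geometric averaging operators and nonconcentration inequalities. \emph{Anal. PDE}, 15:85--122, 2022.

\bibitem{Hammersley} J.~M. Hammersley. A few seedlings of research. In \emph{Proc. Sixth Berkeley Symp. Math. Statist. Probab.}, volume~1, pages 345--394, 1972.

\bibitem{HNS} A.~Hubard, C.~S. Ndiaye, and O.~Sol\'e-Pi. Crossing numbers of simplicial complexes. arXiv:2610.21017, 2026.

\bibitem{JSW} J.~Justicz, E.~R. Scheinerman, and P.~M. Winkler. Random intervals. \emph{Amer. Math. Monthly}, 97:881--889, 1990.

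\bibitem{KW} D.~J. Kleitman and K.~J. Winston. On the number of graphs without 4-cycles. \emph{Discrete Math.}, 41:167--172, 1982.

\bibitem{KS} A.~W. Knapp and E.~M. Stein. Intertwining operators for semisimple groups, II. \emph{Invent. Math.}, 60:9--84, 1980.

\bibitem{Leighton} F.~T. Leighton. \emph{Complexity Issues in VLSI}. MIT Press, 1983.

\bibitem{LYZ} E.~Lutwak, D.~Yang, and G.~Zhang. Moment-entropy inequalities. \emph{Ann. Probab.}, 32:757--774, 2004.

\bibitem{Muirhead} R.~J. Muirhead. \emph{Aspects of Multivariate Statistical Theory}. Wiley, 1982.

\bibitem{OP} G.~\'Olafsson and A.~Pasquale. The $\mathrm{Cos}^\lambda$ and $\mathrm{Sin}^\lambda$ transforms as intertwining operators between generalized principal series representations of $\mathrm{SL}(n+1,\mathbb K)$. \emph{Adv. Math.}, 229:267--293, 2012.

\bibitem{Sapozhenko} A.~A. Sapozhenko. On the number of independent sets in expanders. \emph{Discrete Math. Appl.}, 11:155--161, 2001.

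\bibitem{Stein56} E.~M. Stein. Interpolation of linear operators. \emph{Trans. Amer. Math. Soc.}, 83:482--492, 1956.

\bibitem{Stein67} E.~M. Stein. Analysis in matrix spaces and some new representations of $\mathrm{SL}(N,\mathbb C)$. \emph{Ann. of Math.}, 86:461--490, 1967.

\bibitem{Zhang} G.~Zhang. Radon, cosine and sine transforms on Grassmannian manifolds. \emph{Int. Math. Res. Not.}, 2009(10):1743--1772, 2009.

\end{thebibliography}
\end{document}
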